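\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem*{thmS}{Theorem (Spezia)}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\Br}{\mathbb B^n(r)}
\newcommand{\cc}{\mathsf c}
\newcommand{\sh}{\mathsf s}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title[Embedded M\"obius bands in spherical caps]{Embedded free boundary minimal M\"obius bands in spherical caps}
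\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a spherical cap $\Br$, with $n\ge4$ and $0<r<\frac\pi2$, contains exactly one embedded free boundary minimal M\"obius band up to isometry. Spezia obtained rotational symmetry for bands immersed by first Steklov eigenfunctions, and we show that embeddedness suffices. We also prove that: (1) every immersed free boundary minimal annulus or M\"obius band in $\Br$ lies in a four-dimensional cap; (2) every such M\"obius band is symmetric about a great two-sphere; and (3) for a dense set of radii there are immersed bands which are not rotationally symmetric.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Takahashi \cite{Ta}, the minimality of a submanifold of the sphere is an eigenvalue equation for its coordinate functions. Fraser and Schoen \cite{FS16} developed this point of view for free boundary surfaces in Euclidean balls, where the relevant spectrum is the Steklov spectrum. They characterized the critical catenoid and the critical M\"obius band by the property that their coordinates are \emph{first} eigenfunctions.

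Lima and Menezes \cite{LM} carried the theory over to the \emph{spherical caps}
\[
\Br=\{x\in\mathbb S^n : x_0\ge\cos r\},\qquad 0<r<\tfrac\pi2,
\]
centered at $e_0=(1,0,\dots,0)$. We keep to this range of radii throughout. If $\Phi=(\phi_0,\dots,\phi_n):(\Sigma,g)\to\Br$ is a free boundary minimal immersion of a compact surface with outward conormal $\nu$, then $\phi_1,\dots,\phi_n$ solve
\begin{equation}\label{robin}
\Delta_gf+2f=0\ \text{ in }\Sigma,\qquad \partial_\nu f=(\cot r)f\ \text{ on }\partial\Sigma .
\end{equation}
The positive function $\phi_0$ solves the same problem with $-\tan r$ in place of $\cot r$. In particular, the first Dirichlet eigenvalue of $\Sigma$ is greater than $2$. The numbers that can replace $\cot r$ in \eqref{robin} with $f\ne0$ are the \emph{Steklov eigenvalues} (with frequency $2$), $-\tan r=\sigma_0<\sigma_1\le\cdots$. One says that $\Phi$ is an \textbf{immersion by first Steklov eigenfunctions} if $\sigma_1=\cot r$.

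A Riemannian M\"obius band is the quotient of a cylinder $[-T,T]\times\mathbb S^1$, with a metric $\rho\,(ds^2+d\theta^2)$, by $(s,\theta)\sim(-s,\theta+\pi)$. It is \textbf{intrinsically rotationally symmetric} if $\rho$ does not depend on $\theta$. Our starting point is \cite[Theorem A]{Sp}, whose counterpart for annuli is \cite[Theorem C]{LM}.

\begin{thmS}
A free boundary minimal M\"obius band immersed in $\Br$ by first Steklov eigenfunctions is intrinsically rotationally symmetric.
\end{thmS}

As in the conjectures of Lawson and of Fraser--Li, one would like to assume embeddedness instead of a spectral condition. Parise and Zhu \cite{PZ} recently achieved this for annuli in the Euclidean three-ball and in three-dimensional caps. Their proof starts from the two-piece property of embedded hypersurfaces. M\"obius bands occur only in codimension at least two (see \cite{To} for the Euclidean case), where a surface does not separate the ambient space. Our main result is that embeddedness is nevertheless enough.

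\begin{thmA}
Let $0<r<\frac\pi2$ and let $\Phi:\Sigma\to\Br$ be a free boundary minimal embedding of a M\"obius band. Then $\sigma_1=\cot r$. In particular, $\Sigma$ is intrinsically rotationally symmetric.
\end{thmA}

This leads to a complete classification.

\begin{thmB}
For each $0<r<\frac\pi2$ there is a free boundary minimal M\"obius band $\mathbb M_r\subset\B^4(r)$ such that the following are equivalent, for every free boundary minimal immersion $\Phi$ of a M\"obius band into $\Br$:
\begin{itemize}
\item[$(i)$] $\Phi$ is an embedding;
\item[$(ii)$] $\Phi$ is an immersion by first Steklov eigenfunctions;
\item[$(iii)$] $n\ge4$ and, up to a reparametrization and an isometry of $\Br$, $\Phi$ is the inclusion of $\mathbb M_r$.
\end{itemize}
\end{thmB}

The existence of a band satisfying $(ii)$ is stated in \cite[Theorem B]{Sp}. We give an independent proof, see \textbf{Remark \ref{rmk}}. The main step towards \textbf{Theorem A} is a structure theorem which needs no hypothesis on the immersion.

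\begin{thmC}
Let $0<r<\frac\pi2$ and let $\Phi:\Sigma\to\Br$ be a free boundary minimal immersion of an annulus or a M\"obius band.
\begin{itemize}
\item[$(i)$] The eigenvalue $\cot r$ has multiplicity at most four. In particular, $\Phi(\Sigma)$ lies in a totally geodesic cap of dimension at most four.
\item[$(ii)$] If $\Sigma$ is a M\"obius band, then up to an isometry $\Phi=(\phi_0,\Phi_1,\Phi_2)\in\R\times\C\times\C$, where $\Phi_1$ is odd in $s$ and $\phi_0,\Phi_2$ are even in $s$.
\end{itemize}
\end{thmC}

Rotational symmetry, in contrast, does need a hypothesis.

\begin{thmD}
For a dense set of $r\in(0,\frac\pi2)$, the cap $\B^4(r)$ contains an immersed free boundary minimal M\"obius band which is not intrinsically rotationally symmetric.
\end{thmD}

Non-rotational immersed annuli in three-dimensional balls were constructed in \cite{FHM,CFM}.

The proof of \textbf{Theorem C} uses the family of flat connections attached to a minimal surface in a sphere \cite{Po,Hi}. Kilian and Smith \cite{KS}, building on Sklyanin's work, showed that such families are compatible with the free boundary condition for constant mean curvature annuli. We use the positivity of $\phi_0$ to count the values of the spectral parameter at which the two boundary conditions match. Deducing a symmetry from such a count is in the spirit of Borg's theorem on Hill's equation. To pass to \textbf{Theorem A} we use the stream coordinates of Parise and Zhu.

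Section \ref{sec:dim} contains the proof of \textbf{Theorem C}$(i)$ and Section \ref{sec:refl} that of \textbf{Theorem C}$(ii)$. We deduce \textbf{Theorem A} in Section \ref{sec:emb}. \textbf{Theorems B} and \textbf{D} are proved in Section \ref{sec:ode}.

\section{Dimension estimates}\label{sec:dim}

Immersions are smooth, hence real analytic, up to the boundary. We write $\kappa=\cot r$ and $\phi=\phi_0$. Lift $\Phi$ conformally to the strip $[-T,T]\times\R$, with coordinate $z=s+i\theta$ and metric $g=e^{2u}|dz|^2$. The boundary lines are $\partial_\epsilon=\{s=\epsilon T\}$, $\epsilon=\pm$. The lift has a period $\ell$ in $\theta$, and ``the annulus'' is the quotient by this period. For a M\"obius band, $\Phi$ is also invariant under $\iota(s,\theta)=(-s,\theta+\ell/2)$. A \emph{Floquet solution} of a linear equation on the strip is a nonzero solution which is multiplied by a constant, its \emph{multiplier}, under $\theta\mapsto\theta+\ell$.

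Let $B$ be the second fundamental form, and let $\Omega=B(\partial_z,\partial_z)=\frac12(B_{ss}-iB_{s\theta})$. The Codazzi equation says $\nabla^\perp_{\bar z}\Omega=0$, and the free boundary condition gives
\[
B_{s\theta}=0,\qquad u_s=\epsilon\kappa e^u\qquad\text{on }\partial_\epsilon .
\]
As in \cite{FS15}, the holomorphic function $\ip\Omega\Omega$ (the product is complex bilinear) is real and nonnegative on the boundary, hence constant. If it were zero, $\Omega$ would vanish on the boundary and therefore everywhere, contradicting the Gauss--Bonnet theorem. We rescale $z$ so that
\begin{equation}\label{hopf}
\ip\Omega\Omega=\tfrac14 .
\end{equation}

We will use the following standard asymptotic lemma twice.

\begin{lema}\label{wkb}
On a Hermitian bundle $\C\oplus E$ over the annulus, consider integrable systems $\nabla\Psi=(hM\,dz+O(1))\Psi$, $h\to+\infty$. Suppose that $M=\diag(-i,M')$ and that $iM'$ has nonpositive Hermitian part. Then for large $h$ there is a Floquet solution $(\Psi_1,\Psi_2)$ with $\Psi_1\neq0$ and $|\Psi_2|\le C|\Psi_1|/h$ everywhere.
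\end{lema}

\begin{proof}
The ratio $y=\Psi_2/\Psi_1$ satisfies $\partial_\theta|y|\le-h|y|+C'$ while $|y|\le1$. So the return map along any $\theta$-circle sends $\{|y|\le1\}$ into $\{|y|\le C/h\}$, and it has a fixed point. This defines a Floquet solution. At every point of the strip its ratio is fixed by the return map, so it avoids $\{C/h<|y|\le1\}$. The estimate follows by continuity.
\end{proof}

Let $\zeta=e^\tau\ge1$, $\cc=\cosh\tau$, $\sh=\sinh\tau$, and $\mathcal R=\cc-i\sh J$, where $J\partial_s=\partial_\theta$. Thus $\mathcal R\partial_z=\zeta\partial_z$ and $\mathcal R\partial_{\bar z}=\zeta^{-1}\partial_{\bar z}$. For a complex triple $\Psi=(\psi,X,\xi)$, made of a function, a tangent field and a normal field, consider
\begin{equation}\label{flat}
d\psi(Y)=\ip X{\mathcal RY},\qquad\nabla_YX=-\psi\,\mathcal RY+S_\xi Y,\qquad\nabla^\perp_Y\xi=-B(X,Y),
\end{equation}
where $S_\xi$ is the shape operator. For $\zeta=1$ this says that $\psi\Phi+X+\xi$ is a constant vector. The system is integrable for every $\zeta$, because $\mathcal R$ is parallel, $\det\mathcal R=1$, and $B(\mathcal R\cdot,\cdot)$ is symmetric by minimality. Each solution satisfies $\Delta_g\psi+2\psi=0$, and $\ip\Psi\Psi=\psi^2+\ip XX+\ip\xi\xi$ is constant.

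Let $E_1=e^{-u}\partial_s$, $E_2=e^{-u}\partial_\theta$ and $x_j=\ip X{E_j}$. On $\partial_\epsilon$ put $A=\cc\psi+\epsilon\kappa x_1$ and $D=i(\cc x_1-\epsilon\kappa\psi)$, so that
\begin{equation}\label{AD}
\psi=\frac{\cc A+i\epsilon\kappa D}{\cc^2+\kappa^2},\qquad x_1=\frac{\epsilon\kappa A-i\cc D}{\cc^2+\kappa^2},\qquad\psi^2+x_1^2=\frac{A^2-D^2}{\cc^2+\kappa^2}.
\end{equation}
With a prime for differentiation along $E_2$, the restriction of \eqref{flat} to $\partial_\epsilon$ is the real system
\begin{equation}\label{bdry}
D'=\sh A,\quad A'=\sh D+(\cc^2+\kappa^2)x_2,\quad x_2'=-A+\ip\xi{B_{22}},\quad\xi'=-x_2B_{22}.
\end{equation}
Let $V_\epsilon$ be the space of solutions of \eqref{flat} for which $(D,A,x_2,\xi)$ is real on $\partial_\epsilon$. It is a real form of the solution space, of signature $(n,1)$. Since $E_1\psi=\cc x_1-i\sh x_2$, we see from \eqref{AD} that
\begin{equation}\label{match}
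\Psi\in V_+\cap V_-\quad\Longrightarrow\quad\Re\psi\text{ solves \eqref{robin} on the strip.}
\end{equation}
For a nonzero null vector of $V_\epsilon$, the function $D$ never vanishes on $\partial_\epsilon$.

\begin{lema}\label{nozero}
Let $\zeta>1$. Let $\Psi$ be a null Floquet solution with positive multiplier, having a nonzero multiple in $V_+$ and one in $V_-$. Then $\psi$ has no zeros.
\end{lema}

\begin{proof}
Set $\eta=\psi/\phi$ and $\eta^*=\big(\cc\psi\phi+\ip X{\nabla\phi}+\ip\xi{e_0}\big)/(i\sh)$. Both have the multiplier of $\Psi$, and \eqref{flat} gives $d\eta^*=\phi^2*d\eta$. For a multiple of $\Psi$ lying in $V_\epsilon$, we find on $\partial_\epsilon$, using $\nabla\phi=-\epsilon\sin r\,E_1$,
\[
\Im(\bar\eta\eta^*)=-\frac{\cc}{\sh}\,\frac{\sh^2A^2+(1+\kappa^2)D^2}{(\cc^2+\kappa^2)^2}<0 .
\]
So $Z_\gamma=\Re(e^{i\gamma}\eta)+i\Re(e^{i\gamma}\eta^*)$ has no boundary zeros for any real $\gamma$. Its winding number over a period of $\partial_\epsilon$ is independent of $\gamma$. It is zero, because for a suitable $\gamma$ the function $\Re Z_\gamma$ is a nonzero multiple of $D$ there.

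On the other hand, $Z=Z_\gamma$ solves the Beltrami equation $Z_{\bar z}=\frac{1-\phi^2}{1+\phi^2}\overline{Z_z}$. This equation is uniformly elliptic because $\phi\ge\cos r>0$, so the zeros of $Z$ are isolated and have positive index. Hence there are none, for any $\gamma$. A zero of $\eta$ would be a zero of some $Z_\gamma$.
\end{proof}

Translation by $\ell$ acts on each $V_\epsilon$ as a Lorentz transformation preserving time orientation. Let $e^{k\ell}$, with $k=k(\zeta)\ge0$, be its spectral radius. Then $k(1)=0$. If $k>0$, the numbers $e^{\pm k\ell}$ are simple eigenvalues, and their eigenlines are null and meet both $V_+$ and $V_-$ nontrivially.

To study large $\zeta$, put $X_1=\zeta^{1/2}\ip X{\partial_z}$ and $X_2=\zeta^{-1/2}\ip X{\partial_{\bar z}}$. Then $\psi_{\bar z}=\zeta^{-1/2}X_2$ and, up to terms with bounded coefficients,
\[
\nabla(\psi,X_1,\xi,X_2)=\zeta^{1/2}\big(X_1,\ \ip\xi\Omega,\ -2e^{-2u}X_2\Omega,\ -\tfrac12e^{2u}\psi\big)\,dz .
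\]
By \eqref{hopf}, the operator in parentheses is semisimple, and its nonzero eigenvalues are the four fourth roots of $\frac14$, each simple. The eigenvector for $-i/\sqrt2$ has $\psi\ne0$ and $X_2=-ie^{2u}\psi/\sqrt2$. Apply Lemma \ref{wkb} with $h=\sqrt{\zeta/2}$ and a metric making the eigenbundles orthogonal. We get $k\to\infty$, and the solution with multiplier $e^{k\ell}$ satisfies
\begin{equation}\label{asym}
\psi_{\bar z}/\psi\to0\ \text{ uniformly},\qquad D/\psi=\cc\,(he^u+O(1))\ \text{ on }\partial_\pm .
\end{equation}

Let $(\zeta_*,\infty)$ be the maximal unbounded interval on which $k>0$. On it, choose continuously a solution $\Psi\in V_-$ with multiplier $e^{k\ell}$ and with $D>0$ on $\partial_-$. By Lemma \ref{nozero} and \eqref{AD}, there is a continuous function $\arg\psi$ on the annulus with values in $(-\pi,0)$ on $\partial_-$. Define the continuous function $\alpha(\zeta)$ by
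\[
e^{i\alpha}\Psi\in V_+,\qquad\alpha+\arg\psi\in(0,\pi)\ \text{ on }\partial_+ .
\]

\begin{lema}\label{phase1}
We have $\alpha=2Tk+o(1)$ as $\zeta\to\infty$, and $\liminf_{\zeta\downarrow\zeta_*}\alpha<2\pi$.
\end{lema}

\begin{proof}
By \eqref{asym}, $\arg\psi\to0$ on $\partial_-$, $\alpha+\arg\psi\to0$ on $\partial_+$, and $\partial_s\arg\psi+\partial_\theta\log|\psi|\to0$. Integration over the annulus gives the first claim.

Along a sequence $\zeta\downarrow\zeta_*$, the normalized solutions converge to a periodic null solution in $V_-$ having a nonzero multiple in $V_+$. We keep the notation $\Psi$ for this limit.

If $\zeta_*=1$, then $V_\pm=i\R e_0\oplus\R^n$. So $\Im\psi$ is a negative multiple of $\phi$, and $\arg\psi\in(-\pi,0)$ everywhere. Hence the limit of $\alpha$ is less than $2\pi$.

If $\zeta_*>1$, then $\psi\ne0$ by Lemma \ref{nozero}, and again $\arg\psi$ and $\alpha$ pass to the limit. Suppose that $\alpha\ge2\pi$ in the limit. Then $\arg\psi<-\pi$ on $\partial_+$. For a small regular value $\delta>0$ of $-\Im\eta$, consider
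\[
\{\arg\psi>-\tfrac\pi2\}\cup\{-\pi<\arg\psi\le-\tfrac\pi2,\ \Im\eta<-\delta\}.
\]
This domain in the annulus is bounded by $\partial_-$ and by a nonempty part of $\{\Im\eta=-\delta\}$. The divergence free field $\phi^2\nabla\Im\eta$ has positive outward flux through the latter. Its flux through $\partial_-$ vanishes, because $\eta^*$ is periodic. This is a contradiction.
\end{proof}

The next proposition contains \textbf{Theorem C}$(i)$.

\begin{prop}\label{four}
The space of bounded solutions of \eqref{robin} on the strip has dimension at most four.
\end{prop}

\begin{proof}
Let $\omega_m=m\pi/2T$ and $K=(N+\frac12)\pi/2T$, where $N$ is a large integer. Let $\mathcal E_N$ be the space of solutions with $\|f\|=\sup e^{-K|\theta|}|f|<\infty$.

\textbf{Step 1:} $\dim\mathcal E_N\le2N+2$. Expand $f=\sum_{m\ge0}f_m(\theta)\cos\omega_m(s+T)$. By \eqref{robin},
\[
|f_m''-\omega_m^2f_m|\le C\|f\|e^{K|\theta|},
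\]
with $C$ independent of $m$ and $N$. Suppose that $f_m(0)=f_m'(0)=0$ for all $m\le N$. Solve this ODE by integrating from $0$ when $m\le N$, and by convolution with $-e^{-\omega_m|\theta|}/2\omega_m$ when $m>N$. In both cases $|f_m|\le2C\|f\|e^{K|\theta|}/|K^2-\omega_m^2|$. Since $\sum_m|K^2-\omega_m^2|^{-1}=O(K^{-1}\log K)$, we get $f=0$ for large $N$.

\textbf{Step 2:} $\mathcal E_N$ contains $2N-2$ independent Floquet solutions whose multipliers are positive and different from $1$. Let $\zeta^N$ be the least $\zeta>\zeta_*$ with $2Tk=(N+\frac14)\pi$. By Lemma \ref{phase1}, for large $N$ there are $\zeta_2,\dots,\zeta_N\in(\zeta_*,\zeta^N)$ with $\alpha(\zeta_j)=j\pi$. At $\zeta_j$ we have $\Psi\in V_+\cap V_-$. The same holds for the solution $\tilde\Psi$ with multiplier $e^{-k\ell}$ and $\ip\Psi{\tilde\Psi}=1$. By \eqref{match} we obtain $2N-2$ elements of $\mathcal E_N$. Their traces on $\partial_-$ are multiples of the corresponding functions $A$, which are not identically zero since $D'=\sh A$.

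It suffices to prove that those with a common multiplier are independent. On functions with this multiplier, the derivative $\partial$ along $E_2$ is invertible. The last two equations in \eqref{bdry} have orthogonal monodromy when $A=0$, so they determine $x_2=-\mathcal GA$, with $\mathcal G$ independent of $\zeta$. The system becomes
\[
L_0A=\sh^2L_1A,\qquad L_0=\partial+(1+\kappa^2)\mathcal G,\qquad L_1=\partial^{-1}-\mathcal G .
\]
The operator $L_0$ is injective, because $L_0A=0$ makes $A^2/(1+\kappa^2)+x_2^2+|\xi|^2$ constant. So a relation $\sum c_jA_j=0$ implies $\sum c_j\sh_j^{-2}A_j=0$. Iterating, and using that the $\sh_j>0$ are distinct, we get $c_j=0$.

No nonzero combination of these solutions is bounded, and the proposition follows.
\end{proof}

\section{Reflection symmetry of free boundary minimal M\"obius bands}\label{sec:refl}

From now on $\Sigma$ is a M\"obius band. By \eqref{hopf}, $B_{ss}$ is a nowhere vanishing $\iota$-invariant normal field. So $\Sigma$ cannot lie in a three-sphere, where it would be one-sided. By Proposition \ref{four} we may assume $n=4$, and then
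\begin{equation}\label{inv}
\text{every bounded solution of \eqref{robin} on the strip is $\iota$-invariant,}
\end{equation}
being a combination of $\phi_1,\dots,\phi_4$.

\subsection{The structure equations}
By \eqref{hopf}, there is an oriented orthonormal normal frame with $B_{ss}=\cosh w\,N_1$ and $B_{s\theta}=\sinh w\,N_2$. Here $N_1$ and $w$ are $\iota$-invariant, $N_2\circ\iota=-N_2$, and $w=0$ on the boundary. The equations of Codazzi, Gauss and Ricci are $\ip{dN_1}{N_2}=*dw$ and
\begin{equation}\label{gauss}
4u_{z\bar z}=-e^{2u}+e^{-2u}\cosh2w,\qquad4w_{z\bar z}=-e^{-2u}\sinh2w .
\end{equation}

\begin{lema}
There is a real constant $R\ne0$ such that $e^{-u}\phi_{\bar z}=R\,e^uw_z$.
\end{lema}

\begin{proof}
Let $\omega=w_{zz}+2u_zw_z$. From \eqref{gauss} we get $\omega_{\bar z}=-\frac12e^{2u}w_z$, and hence $\Delta_g\omega+2\omega=0$. On $\partial_\epsilon$ we have $w_\theta=w_{\theta\theta}=w_{ss}=0$, so
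\[
\Re\omega=\tfrac12\epsilon\kappa e^uw_s,\qquad\Im\omega=-\tfrac12e^{-u}(e^uw_s)_\theta,\qquad\partial_s\Im\omega=-\partial_\theta\Re\omega .
\]
Thus $\Im\omega$ solves \eqref{robin}. It changes sign under $\iota$, so it vanishes by \eqref{inv}. Then $\omega$ is constant on $\partial\Sigma$, and $\omega=C\phi$ by uniqueness for the Dirichlet problem. If $C=0$, then $w=0$ and $N_2$ is constant, contradicting $N_2\circ\iota=-N_2$. Take $R=-1/(2C)$.
\end{proof}

Reversing the orientation of $\mathbb S^4$ if necessary, we assume $R>0$. Put $v=2e^{-u}\phi_{\bar z}=2R\,e^uw_z$, and write $\delta f=f_z\,dz-f_{\bar z}\,d\bar z$. Then
\begin{equation}\label{dv}
dv=-v\,\delta u-e^u\phi\,dz-\tfrac R2e^{-u}\sinh2w\,d\bar z .
\end{equation}
It follows that $\phi^2+|v|^2+R^2\sinh^2w$ is constant. It equals $1$, since $v=-\epsilon\sin r$ on $\partial_\epsilon$.

\subsection{The spinor system}
For $\mu=e^\tau\in\C\setminus\{0\}$, keep the notation $\cc,\sh$, and let $\cc_\pm=\cosh(\tau\pm w)$, $\sh_\pm=\sinh(\tau\pm w)$. For $\chi=(\chi_+,\chi_-)$ with $\chi_\pm=(a_\pm,b_\pm)\in\C^2$, consider
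\begin{equation}\label{spin}
d\chi_\pm=\big(U\mp\tfrac12\delta w\big)\chi_\pm+K_\pm\chi_\mp,
\end{equation}
\[
U=\frac12\begin{pmatrix}\delta u&e^ud\bar z\\-e^udz&-\delta u\end{pmatrix},\qquad
K_\pm=\frac{e^{-u}}2\begin{pmatrix}0&e^{\tau\pm w}dz\\-e^{-\tau\mp w}d\bar z&0\end{pmatrix}.
\]
Its integrability conditions are $4(u\mp w)_{z\bar z}=-e^{2u}+e^{-2u\pm2w}$, that is, \eqref{gauss}. Put
\[
G=\begin{pmatrix}\phi&\bar v\\v&-\phi\end{pmatrix},\qquad
\mathcal C=\begin{pmatrix}G&-R\cc_+\\-R\cc_-&-G\end{pmatrix}.
\]
The definition of $v$ and \eqref{dv} give
\[
dG=[U,G]+R(\cc_+K_--\cc_-K_+),\qquad K_\pm G+GK_\pm=R(\cc_\pm\delta w\pm d\cc_\pm).
\]
These identities say that $\mathcal C$ maps solutions of \eqref{spin} to solutions. Moreover $G^2=m^2$, where $m=(1-R^2\sinh^2w)^{1/2}\ge\phi$, and $\mathcal C^2=1+R^2\cc^2$. For $(\mu,t)$ on the smooth curve
\[
t^2=1+R^2\cc^2,
\]
let $\mathcal V$ be the two-dimensional space of solutions with $\mathcal C\chi=-t\chi$. On $\mathcal V$ we have $R\cc_+\chi_-=(t+G)\chi_+$.

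On $\partial_\epsilon$ the matrix $G$ has eigenvectors $\mathbf e=(\cos\frac r2,-\epsilon\sin\frac r2)$ and $\mathbf f=(\epsilon\sin\frac r2,\cos\frac r2)$, with eigenvalues $1$ and $-1$. Let $[q_0:q_1]=[R\cc:t+1]=[t-1:R\cc]$; at least one of the two expressions is always defined. On $\partial_\epsilon$, the elements of $\mathcal V$ are
\[
\chi=x\,(q_0\mathbf e,q_1\mathbf e)+y\,(q_1\mathbf f,q_0\mathbf f).
\]
Substitution in \eqref{spin} gives
\begin{equation}\label{xy}
x_\theta=i\epsilon\Lambda x+\tfrac i2e^{-u}k_1y,\qquad y_\theta=-i\epsilon\Lambda y-\tfrac i2e^{-u}k_2x,
\end{equation}
where $2\Lambda=e^u/\sin r-te^{-u}\sin r/R$, $k_1=\sh+\cc\cos r$ and $k_2=\sh-\cc\cos r$. For real $(\mu,t)$, the quantity $\cB_\epsilon=k_2|x|^2-k_1|y|^2$ is constant along $\partial_\epsilon$. It defines a Hermitian form on $\mathcal V$.

Let $P(\mu,t)$, which also depends on $\theta$, be the matrix taking $(x,y)$ at $(-T,\theta)$ to $(x,y)$ at $(T,\theta)$. It is holomorphic on the curve. We have $\det P=1$, because $\det(\chi_+,\chi_-')+\det(\chi_-,\chi_+')$ is constant for any two solutions $\chi,\chi'$.

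The system has two symmetries. Changing the sign of $\chi_-$ replaces $\mu$ by $-\mu$ and $(x,y)$ by $(x,-y)$. The substitution $(a_\pm,b_\pm)\mapsto(\bar b_\mp,-\bar a_\mp)$ replaces $(\mu,t)$ by $(1/\bar\mu,\bar t)$ and $(x,y)$ by $(\bar y,-\bar x)$. Therefore
\begin{equation}\label{sym}
P_{11}(-\mu,t)=P_{11}(\mu,t),\qquad P_{11}(1/\bar\mu,\bar t)=\overline{P_{22}(\mu,t)}.
\end{equation}

Now let $|\mu|\to\infty$ with $t=R\mu/2+O(1/\mu)$. Eliminating $\chi_-$, we find that $\hat\chi=(a_+,\sqrt\mu\,e^{-u}b_+)$ satisfies
\begin{equation}\label{large}
d\hat\chi=\left[\frac{\sqrt\mu}2\begin{pmatrix}0&1\\-1&0\end{pmatrix}dz+\Theta+O(|\mu|^{-1/2})\right]\hat\chi,
\end{equation}
where $\Theta=\diag\big(\frac12\delta(u-w)+2w_zdz,\ -\frac12\delta(u+w)-du\big)$ has real trace $d(w-u)$. Gronwall's inequality gives
\begin{equation}\label{growth}
|P|\le C|\mu|^{1/2}e^{T|\Im\sqrt\mu|}.
\end{equation}
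For large real $\mu$, apply Lemma \ref{wkb} to \eqref{large}, in the variable $z$ and in the variable $-z$. We obtain a growing Floquet solution $\chi$ and a decaying one $\chi'$. Their dominant components in the eigenbasis of the leading matrix have logarithmic differentials $\mp\frac i2\sqrt\mu\,dz+\frac12d(w-u)+o(1)$. Hence, uniformly,
\begin{equation}\label{arg}
\frac{b_+}{a_+}\to0,\qquad\frac{b_+'}{a_+'}\to0,\qquad\Big[\arg\big(a_+\overline{a_+'}\big)\Big]_{s=T}^{s=-T}=2T\sqrt\mu+o(1).
\end{equation}

\subsection{A maximum principle}
In this subsection $\mu>1$ and $t>0$. At each point of the strip, define Hermitian forms on $\mathcal V$ (linear in the first argument) by
\[
\cH=\sh_+|\chi_-|^2-\sh_-|\chi_+|^2,\qquad\cN=\cc_+|\chi_-|^2+\cc_-|\chi_+|^2 .
\]
On $\partial_\epsilon$, the form $\cH$ is a positive multiple of $|x|^2-|y|^2$. In general, since $R^2\cc_+\cc_-=t^2-G^2$, its matrix in the variable $\chi_+$ is a positive multiple of
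\begin{equation}\label{Hmat}
(t+G)\,(t\sinh2w+\sinh2\tau\;G).
\end{equation}

\begin{lema}\label{mp}
Let $\chi\in\mathcal V$. If $\cH(\chi)$ vanishes at an interior point and is nonnegative near it, then it vanishes on the whole strip.
\end{lema}

\begin{proof}
We may assume $\chi\ne0$. It suffices to show that $\Delta(\cH/\cN)$ is a smooth multiple of $\cH/\cN$, for then the strong maximum principle and analyticity apply. Write $S=\sinh2\tau$, $n_\pm=|\chi_\pm|^2$, $d_\pm=|b_\pm|^2-|a_\pm|^2$ and $Y_\pm=e^{-u}\bar a_\mp b_\pm$. From \eqref{spin},
\begin{gather*}
\cH_z=w_z\cN+\tfrac S2(Y_+-Y_-),\qquad\cN_z=w_z\cH+\tfrac S2(Y_++Y_-),\\
(Y_\pm)_{\bar z}=\pm w_{\bar z}Y_\pm+\tfrac12e^{-2u\mp w}\big(e^\tau|b_\pm|^2-e^{-\tau}|a_\mp|^2\big).
\end{gather*}
Using \eqref{gauss}, we obtain, modulo smooth multiples of $\cH$,
\begin{align*}
4e^{2u}\big(\cN\cH_{z\bar z}-2\Re(\cH_z\cN_{\bar z})\big)\equiv{}&-\sinh2w\,\cN^2+S\cN(\cc_-n_+-\cc_+n_-)\\
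&+S\cN(\sh_-d_+-\sh_+d_-)-S^2(n_-d_+-n_+d_-).
\end{align*}
Since $Sn_\pm=\sh_\pm\cN\mp\cc_\pm\cH$ and $\cc_-\sh_+-\cc_+\sh_-=\sinh2w$, each line on the right is a multiple of $\cH$.
\end{proof}

Let $(\mu_*,\infty)\subset(1,\infty)$ be the maximal unbounded interval on which translation by $\ell$ has an eigenvalue on $\mathcal V$ off the unit circle. This fails when $k_2=0$, since \eqref{xy} is then triangular. So $\mu_*>1$, and $0<k_2<k_1$ on the interval. The translation belongs to $SU(\cB_\epsilon)\cong SU(1,1)$ for both signs. Thus $\chi,\chi'$ continue over the interval as Floquet solutions with real reciprocal multipliers, and
\[
\cB_\epsilon(\chi)=\cB_\epsilon(\chi')=0,\qquad\cB_\epsilon(\chi,\chi')\in\R_{>0}\,e^{i\vartheta_\epsilon}
\]
for some angles $\vartheta_\epsilon$. Since $\det P=1$,
\begin{equation}\label{equal}
\vartheta_--\vartheta_+\in2\pi\Z\iff\cB_+=\cB_-\iff P_{11}=\overline{P_{22}}\ \text{ and }\ k_2P_{12}=k_1\overline{P_{21}}.
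\end{equation}

\begin{lema}\label{phase2}
There is a continuous determination $\beta(\mu)$ of $\vartheta_--\vartheta_+$ such that $\inf\beta\le\pi$, and $\beta\ge2T\sqrt\mu-\pi-o(1)$ as $\mu\to\infty$.
\end{lema}

\begin{proof}
The functions $\cH(\chi)$ and $\cH(\chi')$ are positive on the boundary, where $|y|^2=(k_2/k_1)|x|^2$. For large $\mu$ they are positive everywhere, by \eqref{arg}, \eqref{Hmat} and $\phi>0$. By Lemma \ref{mp} and continuity they stay positive for all $\mu>\mu_*$. The same holds for normalized limits as $\mu\downarrow\mu_*$. Define on the annulus
\[
h=\frac{\cH(\chi,\chi')}{\sqrt{\cH(\chi)\cH(\chi')}},\qquad\mathcal O_\mu=\{|h|\ge1\}=\Big\{\frac{\sinh2w}m\le\frac{\sinh2\tau}t\Big\},
\]
where the last equality follows from \eqref{Hmat}. Thus $\mathcal O_\mu=\{w\le w_\mu\}$, with $w_\mu>0$ continuous and increasing in $\mu$. This set contains the boundary, and it is the whole annulus for large $\mu$.

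At any point,
\begin{equation}\label{ray}
\Re(e^{-i\vartheta}h)\ge1\iff\cH(\chi-\lambda e^{i\vartheta}\chi')\le0\ \text{ for some }\lambda>0 .
\end{equation}
On $\partial_\epsilon$ this forces $\cB_\epsilon(\chi-\lambda e^{i\vartheta}\chi')<0$, that is, $\cos(\vartheta-\vartheta_\epsilon)>0$. In particular $h$ does not wind along the boundary. Choose a continuous $\arg h$ for large $\mu$, and extend it to every $\mathcal O_\mu$ by continuity in $\mu$.

For $z\in\mathcal O_\mu$, let $I(z)$ be the closed interval with center $\arg h(z)$ and radius $\arccos(1/|h(z)|)<\frac\pi2$. Then \eqref{ray} holds exactly when $\vartheta\in I(z)+2\pi\Z$. Determine $\vartheta_\epsilon$ by requiring
\[
I(z)\subset I_\epsilon:=[\vartheta_\epsilon-\tfrac\pi2,\vartheta_\epsilon+\tfrac\pi2]\qquad\text{for }z\in\partial_\epsilon .
\]
For large $\mu$ we have $\arg h=\arg(a_+\overline{a_+'})+o(1)$, so \eqref{arg} gives the asymptotic inequality.

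Let $\mu_0$ be the infimum of those $\mu>\mu_*$ for which a component of $\mathcal O_\mu$ meets both boundary circles. By compactness, $\mathcal O_{\mu_0}$ has such a component $\Gamma$. We distinguish two cases.

\textbf{Case 1:} $\mu_0>\mu_*$. For $\mu_*<\mu<\mu_0$, the set $\mathcal O_\mu$ is the disjoint union of two compact sets $\mathcal O^\epsilon\supset\partial_\epsilon$. Let $\vartheta$ be the largest or the smallest element of $\bigcup_{z\in\mathcal O^\epsilon}I(z)$. Suppose that it comes from an interior point $z_1$ of the annulus. Then $\Re(e^{-i\vartheta}h)\le1$ near $z_1$, with equality at $z_1$. So for some $\lambda>0$, the function $\cH(\chi-\lambda e^{i\vartheta}\chi')$ has a local minimum equal to zero. But it is positive for $\theta$ large, contradicting Lemma \ref{mp}. Hence $\arg h\in I_\epsilon$ on $\mathcal O^\epsilon$.

By \eqref{gauss}, $w$ has no positive local minimum, so $\mathcal O_{\mu_0}$ is the closure of $\bigcup_{\mu<\mu_0}\mathcal O_\mu$. Therefore, at $\mu_0$, we have $\arg h\in I_+\cup I_-$ on $\Gamma$. Since $\Gamma$ is connected, $I_+$ meets $I_-$. So $\beta(\mu_0)\le\pi$.

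\textbf{Case 2:} $\mu_0=\mu_*$. Along a sequence $\mu\downarrow\mu_*$ the normalized solutions converge to $\chi_*,\chi_*'$, and $h\to h_*$ uniformly. Given $\varepsilon>0$, fix $\mu$ far out in the sequence, and choose $\arg h_*$ on $\mathcal O_{\mu_*}$ close to $\arg h$. For $z\in\partial_\pm$, the corresponding interval $I_*(z)$ lies in the $\varepsilon$-neighborhood $\tilde I_\pm$ of $I_\pm$. We claim that $\arg h_*\in\tilde I_+\cup\tilde I_-$ on $\Gamma$. As above, this gives $\beta(\mu)\le\pi+2\varepsilon$.

If $\chi_*$ and $\chi_*'$ are proportional, then $h_*$ is constant and the claim is clear. Otherwise, let $\vartheta\notin\tilde I_+\cup\tilde I_-$ be a value of $\arg h_*$. The set $Z=\{z:\vartheta\in I_*(z)\}$ is nonempty, compact and disjoint from the boundary. It is also open in $\{\Re(e^{-i\vartheta}h_*)\ge1\}$. The multipliers of $\chi_*,\chi_*'$ are both $1$ or both $-1$, so $\cH(\chi_*-\lambda e^{i\vartheta}\chi_*')$ is a function on the annulus. Take the least $\lambda>0$ for which it has a zero on $Z$. It is then nonnegative near $Z$, so it vanishes identically by Lemma \ref{mp}. By \eqref{ray}, $Z$ is then open and closed in the annulus, a contradiction.
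\end{proof}

\subsection{Proof of Theorem C$(ii)$}
Fix $\theta$ and set
\[
f(t)=\frac{P_{11}(\mu,t)-P_{11}(1/\mu,t)}{\mu^2-\mu^{-2}} .
\]
By \eqref{sym}, this is unchanged under $\mu\mapsto\pm\mu^{\pm1}$, so it depends only on $t$. Where $\mu^4=1$, the numerator vanishes and $\mu$ is a local coordinate on the curve. So $f$ is entire. By \eqref{growth},
\[
|f(t)|\le C|t|^{-3/2}e^{L|\Im\sqrt t|}\quad\text{for large }|t|,\qquad L=T\sqrt{2/R}.
\]

By Lemma \ref{phase2}, for each $j\ge1$ there is $\mu_j$ with $\beta(\mu_j)=2\pi j$. By \eqref{sym} and \eqref{equal}, these give distinct zeros $t_j>0$ of $f$. Moreover $L\sqrt{t_j}\le(j+\frac23)\pi$ for large $j$. If $f\not\equiv0$, Jensen's formula on the circle of radius $(N\pi/L)^2$, together with Stirling's formula, gives
\[
2N-\tfrac73\log N-C\le\sum_{j=1}^N\log\frac{(N\pi/L)^2}{t_j}\le2N-3\log N+C .
\]
This is false for large $N$. Hence $f\equiv0$, that is, $P_{11}=\overline{P_{22}}$ for all real $(\mu,t)$ and all $\theta$.

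Choose $\mu>\mu_*$ with $\beta\notin2\pi\Z$. By \eqref{equal}, $\eta=k_2P_{12}-k_1\overline{P_{21}}$ never vanishes. Differentiating with \eqref{xy}, we obtain
\[
0=\partial_\theta\big(P_{11}-\overline{P_{22}}\big)=\tfrac i2\big(e^{-u(-T,\theta)}\eta-e^{-u(T,\theta)}\bar\eta\big).
\]
Thus $u(T,\theta)=u(-T,\theta)$. On $\partial_\epsilon$ we also have $u_s=\epsilon\kappa e^u$, $w=0$ and $Rw_s=-\epsilon e^{-u}\sin r$. So $(u,w)$ and its reflection in $s=0$ solve \eqref{gauss} with the same Cauchy data. By unique continuation, $u$ and $w$ are even in $s$. So is $\phi$, by uniqueness for the Dirichlet problem.

The reflection, together with $(N_1,N_2)\mapsto(N_1,-N_2)$, preserves the metric, the second fundamental form and the normal connection. By Bonnet's theorem, $\Phi(-s,\theta)=O\Phi(s,\theta)$ for some $O\in O(5)$, and $Oe_0=e_0$ since $\phi$ is even. Along $s=0$, the map $O$ fixes $\Phi,E_2,N_1$ and reverses $E_1,N_2$. So its $(-1)$-eigenspace is a plane orthogonal to $e_0$, as required.\qed

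\section{Embedded free boundary minimal M\"obius bands}\label{sec:emb}

Assume that $\Phi=(\phi,\Phi_1,\Phi_2)$ is an embedding. To prove $\sigma_1=\kappa$, we must show that the form
\[
Q(f)=\int_\Sigma\big(|\nabla f|^2-2f^2\big)-\kappa\int_{\partial\Sigma}f^2
\]
has index one. By \textbf{Theorem C}, functions even in $s$ are $Q$-orthogonal to functions odd in $s$. Even functions are functions on $\mathbb A=[0,T]\times\R/\frac\ell2\Z$. Odd functions vanish on the \emph{core} $\{s=0\}$ and change sign after one turn around $\mathbb A$.

Embeddedness is used in two ways. First, $\Phi_1\ne0$ for $s>0$, since otherwise $\Phi(s,\theta)=\Phi(-s,\theta)$. Second, the core is a simple closed curve in an open hemisphere of the two-sphere $\{\Phi_1=0\}$. Its geodesic curvature there is $e^{-2u}\cosh w>0$. So it is strictly convex, and $\int_0^{\ell/2}e^{-u}\cosh w\,d\theta<2\pi$ by Gauss--Bonnet.

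We use stream coordinates as in \cite{PZ}. Suppose that one of $\Phi_1,\Phi_2$ equals $\varrho e^{i\alpha}$, with $\varrho>0$ for $s>0$. By \eqref{robin} and parity, the form $\varrho^2*d\alpha$ is closed and vanishes along both boundary circles of $\mathbb A$. So it equals $d\beta$, with $\beta$ constant on each of them. Integration by parts gives, up to a constant factor,
\begin{equation}\label{stream}
Q(\varrho f)=\int_{\mathbb A}\varrho^2\big(|\nabla f|^2-|\nabla\alpha|^2f^2\big).
\end{equation}

\begin{lema}\label{odd}
The form $Q$ is nonnegative on odd functions.
\end{lema}

\begin{proof}
Write $\Phi_1=\varrho e^{i\alpha}$. The functions $\varrho/s>0$ and $\alpha$ are smooth up to the core, where $e^{i\alpha}=E_1$. There $|\alpha_\theta|=e^{-u}|\sinh w|<e^{-u}\cosh w$. Around $\mathbb A$, the angle $\alpha$ changes by an odd multiple of $\pi$. This change is less than $2\pi$ in absolute value, so it is $\pm\pi$.

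The nonconstant function $\beta$ solves $\operatorname{div}(\varrho^{-2}\nabla\beta)=0$. By the maximum principle, each component of an interior regular level set of $\beta$ goes once around $\mathbb A$. Along it $\alpha$ is strictly monotone, with total change $\pm\pi$. If $\varrho f$ is smooth and odd, then $f$ is antiperiodic along each such curve. By \eqref{stream}, the coarea formula and Wirtinger's inequality,
\[
Q(\varrho f)\ge\int\Big(\int_{\{\beta=b\}}(f_\alpha^2-f^2)\,|d\alpha|\Big)db\ge0 .\qedhere
\]
\end{proof}

\begin{lema}\label{graph}
The map $\Pi=\Phi_2/\phi:\mathbb A\to\C$ has no zeros, has winding number $\pm1$, and is a local diffeomorphism for $s>0$. Moreover $\nabla\arg\Pi\ne0$ on $\mathbb A$.
\end{lema}

\begin{proof}
For a unit vector $a\in\R^2=\C$, let $\phi_a=\ip{\Phi_2}a$. Every nodal domain of $\phi_a$ in $\mathbb A$ meets $\{s=T\}$, because the first Dirichlet eigenvalue of $\Sigma$ exceeds $2$. Some nodal domain also meets the core. So a nodal domain disjoint from the core contains no noncontractible loop. The restriction of $\phi_a$ to it, lifted with alternating signs, would be an odd $H^1$ function with $Q=0$. By Lemma \ref{odd} it would solve \eqref{robin}, although it vanishes on an open set. Hence every nodal domain meets the core.

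Since $\int_{\partial\Sigma}\phi_a=0$, each $\phi_a$ changes sign, and so it changes sign on the core. Thus the origin lies inside the strictly convex curve $\Pi(\{s=0\})$. Consequently each $\phi_a$ has exactly two nodal domains.

Suppose that $\phi_a=\partial_\theta\phi_a=0$ at a point $z_0$ of $\{s=T\}$. Then $\nabla\phi_a(z_0)=0$ by \eqref{robin}. The leading Taylor term of $\phi_a$ is a harmonic polynomial of degree at least two satisfying the Neumann condition. So three consecutive sectors of alternating signs meet at $z_0$. The outer two belong to the same nodal domain. Joining them, we get a Jordan curve through $z_0$ which separates the middle sector from the rest of $\{s=T\}$. This is impossible.

So the zeros of $\phi_a$ on $\{s=T\}$ are simple. By planarity there are exactly two of them. Therefore $\Pi(\{s=T\})$ is strictly star-shaped and winds once around the origin.

The function $\Pi_a=\phi_a/\phi$ solves $\operatorname{div}(\phi^2\nabla\Pi_a)=0$ on $[-T,T]\times\R/\frac\ell2\Z$. Its critical points are isolated and have negative index. On the boundary $\partial_\nu\Pi_a=(\cot r+\tan r)\Pi_a$, so $\nabla\Pi_a$ does not vanish there and has winding number $\pm1$ on each circle. Hence $\Pi_a$ has at most two critical points. These are its two extrema along the core. So $\Pi$ is a local diffeomorphism for $s>0$.

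The curves $\Pi(s,\cdot)$, $0\le s\le T$, are regular, so they have the same rotation index. The first and the last are star-shaped, so they have the same winding number. Since the Jacobian of $\Pi$ has a fixed sign, $\Pi$ has no zeros. The last assertion follows, using star-shapedness on the core.
\end{proof}

\begin{proof}[Proof of \textbf{Theorem A}]
It remains to treat even functions, and here we follow \cite{PZ}. Write $\Phi_2=\varrho e^{i\alpha}$. By Lemma \ref{graph}, $(\beta,\alpha)$ is a diffeomorphism of $\mathbb A$ onto a cylinder $[\beta_0,\beta_1]\times\R/2\pi\Z$. In these coordinates \eqref{stream} reads
\[
Q(\varrho f)=\iint\big(\varrho^4f_\beta^2+f_\alpha^2-f^2\big)\,d\alpha\,d\beta .
\]
So the index is the number of Neumann eigenvalues $\lambda<1$ of
\[
(\varrho^4f_\beta)_\beta+f_{\alpha\alpha}+\lambda f=0 .
\]
For such an eigenfunction, $F=f_\beta$ vanishes on the boundary and solves
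\[
(\varrho^4F)_{\beta\beta}+F_{\alpha\alpha}+\lambda F=0 .
\]
The function $\phi/\varrho=1/|\Pi|$ solves the first equation with $\lambda=1$. By Lemma \ref{graph}, its $\beta$-derivative has a strict sign in the interior. So the second equation has a positive solution for $\lambda=1$, and its principal Dirichlet eigenvalue is at least $1$. By the maximum principle, $F=0$. Then $f=f(\alpha)$, and $\lambda<1$ forces $f$ to be constant.

Together with Lemma \ref{odd}, this shows that $Q$ has index one. Hence $\sigma_1=\cot r$, and Spezia's theorem gives the rotational symmetry.
\end{proof}

\section{Construction and classification of the M\"obius bands}\label{sec:ode}

\subsection{Rotational symmetry}\label{sec:rot}
Let $\Phi$ be an intrinsically rotationally symmetric band. By \eqref{gauss}, $w$ also depends only on $s$. By Bonnet's theorem, translations in $\theta$ are induced by a one-parameter group of isometries, which fixes $e_0$ and commutes with $O$. Rescale the coordinates so that $\ell=2\pi$. Up to an isometry,
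\begin{equation}\label{rot}
\Phi=\big(y_0(s),\ y_1(s)e^{ip\theta},\ y_2(s)e^{iq\theta}\big),
\end{equation}
with $p>0$ odd and $q>0$ even. The $y_j$ can be taken real, since they solve real linear equations with $y_1(0)=y_2'(0)=0$.

Conversely, let $0\le p<q$ be real numbers, $M=\diag(0,p^2,q^2)$ and $0<a<1$. Solve
\begin{equation}\label{ode}
y''=My-\big(|y'|^2+\ip{My}y\big)y,\quad y(0)=(\sqrt{1-a^2},0,a),\quad y'(0)=(0,qa,0).
\end{equation}
This is a motion on $\mathbb S^2$, and conservation of energy gives $|y'|^2=\ip{My}y=:\rho$. Thus $y''=(M-2\rho)y$, and \eqref{rot} is a conformal minimal immersion where $\rho>0$. The function $y_1$ is odd, and $y_0,y_2$ are even. For $(p,q)=(1,2)$ this is the system studied in \cite{JNP,EGJ,Sp}. The Euclidean analogues of these surfaces are classified in \cite{FSa}.

\subsection{Solving the ODE}
Let $W=y_2y_1'-y_1y_2'$, so that $W(0)>0$ and $W'=(p^2-q^2)y_1y_2$. Let $\mathcal A$ be the set of $a$ for which there is $T>0$ with
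\[
y_0,y_1,y_2>0\ \text{ on }(0,T],\qquad W(T)=0 .
\]
Such a $T$ is unique and is a simple zero of $W$. So $\mathcal A$ is open and $T$ is analytic in $a$. Define $r(a)\in(0,\frac\pi2)$ by $\cos r(a)=y_0(T)$. We have $y_0'<0$ on $(0,T]$, and $W(T)=0$ says that $y'(T)$ is radial. Hence \eqref{rot}, for $|s|\le T$, is a free boundary minimal immersion into $\B^4(r(a))$.

Call a vector field \emph{rotational} if it has the form $(V_0,V_1e^{ip\theta},V_2e^{iq\theta})$, with real functions $V_j(s)$ having the parity of $y_j$. Let $\mathcal I$ be the second variation of area. For rotational fields, integrals are taken per unit length in $\theta$.

\begin{lema}\label{nondeg}
For $a\in\mathcal A$, the form $\mathcal I$ has index one and nullity zero on rotational normal fields. In particular $r'(a)\ne0$.
\end{lema}

\begin{proof}
For maps of the form \eqref{rot}, energy minus area is $\frac12\int(|\Phi_s|-|\Phi_\theta|)^2ds$. Given a rotational normal field $V$, let $b$ be the odd function with $b'=2\ip V{B_{ss}}/\rho$. Then $Y=V+b\,\Phi_s$ preserves $|\Phi_s|=|\Phi_\theta|$ to first order. Impose the single linear condition $b(T)=0$. Then $Y$ is tangent to the boundary sphere along the boundary, so $Y_0(\pm T)=0$. In this case $\mathcal I(V)$ equals the second variation of energy along $Y$, which is the sum of $Q$ over the components of $Y$:
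\[
\mathcal I(V)=\sum_{j=0}^2\int_{-T}^Ty_j^2\big((Y_j/y_j)'\big)^2ds\ge0 .
\]
Equality gives $Y_j=c_jy_j$ with $c_0=0$. Then $\ip Y\Phi=0$ reads $c_1y_1^2+c_2y_2^2=0$, so $Y=0$. Thus $\mathcal I$ is positive definite on a subspace of codimension at most one.

The normal part $e_0^\perp$ of $e_0$ is rotational, vanishes on the boundary and is nonzero at $s=0$. Simons' formula \cite{Si} gives $\mathcal I(e_0^\perp)=-2\int|e_0^\perp|^2<0$. This proves the first claim. If $r'(a)=0$, the normal part of $\partial_a\Phi$ would lie in the kernel of $\mathcal I$. But it is nonzero at $s=0$.
\end{proof}

\begin{prop}\label{radius}
The set $\mathcal A$ is an interval $(0,a_*)$, and $r:\mathcal A\to(0,\frac\pi2)$ is an increasing analytic diffeomorphism.
\end{prop}

\begin{proof}
As $a\to0$ we have $y_0\to1$ and $(y_1,y_2)/a\to(\frac qp\sinh ps,\cosh qs)$, where the first entry means $qs$ if $p=0$. The Wronskian of the limit changes sign. So small $a$ belong to $\mathcal A$, and $r(a)\to0$.

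Let $\bar a>0$ be an endpoint of a component of $\mathcal A$. We claim that $r(a)\to\frac\pi2$ as $a\to\bar a$ in this component. Otherwise $y_0(T)$ is bounded away from zero along a sequence, and in particular $\bar a<1$. Since $y_0$ is concave on $[0,T]$, with $y_0''(0)$ bounded away from zero, $T$ stays bounded. In the limit we have $T>0$, $W(T)=0$ and $0<y_0(T)<1$. The functions $y_1,y_2$ are nonnegative on $[0,T]$ and have only simple zeros, so they are positive on $(0,T)$. If one of them vanished at $T$, so would the other, because $W(T)=0$. This contradicts $y_0(T)<1$. Hence $\bar a\in\mathcal A$, which is absurd.

By Lemma \ref{nondeg}, $r$ is strictly monotone on each component. So no component has two positive endpoints, and the result follows.
\end{proof}

\begin{proof}[Proof of \textbf{Theorem B}]
Let $\mathbb M_r$ be the band given by Proposition \ref{radius} for $(p,q)=(1,2)$. It is embedded. Indeed, $y_0$ determines $|s|$, the coordinate $y_1e^{i\theta}$ determines $\theta$ when $s>0$, and $y_2e^{2i\theta}$ is injective on the core. So $(iii)$ implies $(i)$. By \textbf{Theorem A}, $(i)$ implies $(ii)$.

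Assume $(ii)$. By Spezia's theorem and \S\ref{sec:rot}, $\Phi$ has the form \eqref{rot}. A $\sigma_1$-eigenfunction has at most two nodal domains, by Courant's theorem for this problem (see \cite[Section 2]{LM}). The functions $y_1\cos p\theta$ and $y_2\cos q\theta$ have at least $2p$ and $q$ nodal domains, and more if $y_1$ or $y_2$ has a zero in $(0,T)$. Zeros at $T$ are excluded by \eqref{robin}. Hence $(p,q)=(1,2)$ and, after changing signs, $y$ solves \eqref{ode} with $a\in\mathcal A$ and $r(a)=r$. Proposition \ref{radius} gives $(iii)$.
\end{proof}

\begin{rmk}\label{rmk}
The existence argument in \cite{Sp} takes the solution of \eqref{ode} with $(p,q)=(1,2)$ to lie on the conic $a^2y_1^2=(3-4a^2)(y_2^2-a^2)$. Differentiating twice at $s=0$ shows that this requires $a^2=\frac38$, the value corresponding to the hemisphere. For this reason we have not relied on that argument.
\end{rmk}

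\subsection{Bands without rotational symmetry}
We use the standard bifurcation criterion for elliptic variational problems \cite{SW}: if a smooth path of critical points has nondegenerate endpoints with different Morse indices, then other critical points accumulate at some point of the path.

\begin{proof}[Proof of \textbf{Theorem D}]
First take $(p,q)=(0,1)$, which gives rotational annuli in $\B^3(r)\subset\B^4(r)$. In the normal direction inside $\B^3(r)$, the form $\mathcal I$ on $f(s)e^{i\omega\theta}$ is $\mathcal I_0(f)+\omega^2\int f^2ds$, where
\[
\mathcal I_0(f)=\int_{-T}^T\big(f'^2-\rho(2+|B|^2)f^2\big)ds-\frac{y_2'(T)}{y_2(T)}\big(f(T)^2+f(-T)^2\big).
\]
In the other normal direction the term $|B|^2$ is absent. Let $-\omega(r)^2$, with $\omega(r)>0$, be the lowest eigenvalue of $\mathcal I_0$ in $L^2(ds)$. It is analytic in $r$. We show that it is not constant.

As $r\to0$, we have $T\to T_0$ with $T_0\tanh T_0=1$, and the potential tends to $2/\cosh^2s$. Since $T_0^2<\frac32$, the test function $f=1$ gives $\liminf\omega^2\ge3/T_0^2>2$.

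For $a=1/\sqrt2$, the solution is $y=(\cos s,\sin s,1)/\sqrt2$, and the first zero of $W$ is $\frac\pi2$. For $a=1/\sqrt2-\varepsilon$ we have $y_2=1/\sqrt2-\varepsilon\cos\sqrt2s+O(\varepsilon^2)$. So for small $\varepsilon>0$ we have $y_2'>0$ at the first zero of $W$. There $y_0y_0'=-(1-y_0^2)y_2'/y_2$ and $y_0'<0$, so $y_0>0$. Thus $a\in\mathcal A$ and $a_*=1/\sqrt2$. It follows that $\omega^2\to2$ as $r\to\frac\pi2$.

Hence any interval of radii contains $r_0,r_1$ with $\omega(r_0)<\omega_0<\omega(r_1)$ for some rational $\omega_0$. Take $p=1$ and a large even $q$ such that $k=\omega_0q$ is an even integer. Proposition \ref{radius} gives a path of immersed M\"obius bands. They are equivariant under the finite group $\mathfrak G$ generated by $\theta\mapsto\theta+2\pi/k$, $\theta\mapsto-\theta$ and $s\mapsto-s$.

Multiplying the coordinates by $q$ turns $(1,q)$ into $(1/q,1)$, which is close to $(0,1)$. In the rotating frame, the $\mathfrak G$-equivariant normal fields then have frequencies in $\omega_0\Z$, and $\mathcal I$ splits according to frequency. The fields of frequency zero are the rotational ones, covered by Lemma \ref{nondeg}. On the remaining fields, for $(p,q)=(0,1)$, the form $\mathcal I$ is $H^1$-coercive at $r_0$ and has a negative direction at $r_1$. Both properties persist for large $q$. So the equivariant index is one at $r_0$, with nullity zero, and at least two at $r_1$. By analyticity in $r$, the nullity also vanishes at $r_1$ after a small change of $r_1$.

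Identify the caps with the hemisphere, conformally and $O(4)$-equivariantly. Write nearby surfaces as normal graphs, using the exponential map of the hemisphere, whose boundary is totally geodesic. By the bifurcation criterion and symmetric criticality, there are nonzero $\mathfrak G$-equivariant graphs, arbitrarily small in $C^2$, which are free boundary minimal in caps with radii between $r_0$ and $r_1$.

Suppose that one of these were intrinsically rotationally symmetric. The map $\theta\mapsto\theta+2\pi/k$ is an isometry of it preserving the orientation of the boundary, hence a translation in conformal coordinates. So the one-parameter group of \S\ref{sec:rot} contains $\diag(e^{2\pi i/k},e^{2\pi iq/k})$. Since $k$ does not divide the odd numbers $q\pm1$, this group preserves both complex lines. The winding numbers of the boundary curve show that it is $\diag(e^{i\theta},e^{iq\theta})$. The graph is then given by a rotational field. By Lemma \ref{nondeg} and the implicit function theorem, this field is zero if it is small enough, a contradiction.
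\end{proof}

\begin{thebibliography}{99}

\bibitem{CFM} A. Cerezo, I. Fern\'andez and P. Mira, \emph{Free boundary CMC annuli in spherical and hyperbolic balls}, arXiv:2403.04595.

\bibitem{EGJ} A. El Soufi, H. Giacomini and M. Jazar, \emph{A unique extremal metric for the least eigenvalue of the Laplacian on the Klein bottle}, Duke Math. J. \textbf{135} (2006), 181--202.

\bibitem{FHM} I. Fern\'andez, L. Hauswirth and P. Mira, \emph{Free boundary minimal annuli immersed in the unit ball}, Arch. Ration. Mech. Anal. \textbf{247} (2023).

\bibitem{FSa} A. Fraser and P. Sargent, \emph{Existence and classification of $\mathbb S^1$-invariant free boundary minimal annuli and M\"obius bands in $\mathbb B^n$}, J. Geom. Anal. \textbf{31} (2021).

\bibitem{FS15} A. Fraser and R. Schoen, \emph{Uniqueness theorems for free boundary minimal disks in space forms}, Int. Math. Res. Not. (2015), 8268--8274.

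\bibitem{FS16} A. Fraser and R. Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. \textbf{203} (2016), 823--890.

\bibitem{Hi} N. Hitchin, \emph{Harmonic maps from a 2-torus to the 3-sphere}, J. Differential Geom. \textbf{31} (1990), 627--710.

\bibitem{JNP} D. Jakobson, N. Nadirashvili and I. Polterovich, \emph{Extremal metric for the first eigenvalue on a Klein bottle}, Canad. J. Math. \textbf{58} (2006), 381--400.

\bibitem{KS} M. Kilian and G. Smith, \emph{On the elliptic sinh-Gordon equation with Durham boundary conditions}, arXiv:2003.11501.

\bibitem{LM} V. Lima and A. Menezes, \emph{Eigenvalue problems and free boundary minimal surfaces in spherical caps}, Calc. Var. Partial Differential Equations \textbf{65} (2026), Paper No. 170.

\bibitem{PZ} D. Parise and J. J. Zhu, \emph{Uniqueness of free boundary minimal annuli}, arXiv:2609.17512.

\bibitem{Po} K. Pohlmeyer, \emph{Integrable Hamiltonian systems and interactions through quadratic constraints}, Comm. Math. Phys. \textbf{46} (1976), 207--221.

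\bibitem{Si} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem{SW} J. Smoller and A. G. Wasserman, \emph{Bifurcation and symmetry-breaking}, Invent. Math. \textbf{100} (1990), 63--95.

\bibitem{Sp} M. Spezia, \emph{Free boundary minimal M\"obius band in spherical caps}, arXiv:2507.22332.

\bibitem{Ta} T. Takahashi, \emph{Minimal immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{18} (1966), 380--385.

\bibitem{To} C. A. Toro Cardona, \emph{Non-existence of free boundary minimal M\"obius bands in the unit three-ball}, arXiv:2404.11101.

\end{thebibliography}
\end{document}
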